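\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Sum rules and bounds for the fluctuations of a homeotropically aligned nematic liquid crystal near the Fr\'eedericksz transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shadowgraphs of a homeotropic nematic layer gave a structure factor $S_n({\bf k})$ whose height $B$ rose smoothly through the Fr\'eedericksz transition and whose relaxation rate $\Gamma_0$ did not vanish, and a first-order transition was suggested. We derive exact results for the nonlinear, spatially extended amplitude equation of this system, with unequal elastic constants, noise of any intensity $F$, and any pattern of surface pretilt. The product of $S_n({\bf k})$ and its initial decay rate is proportional to the mean-square tilt at every $\bf k$. Thus the observed continuity is evidence against a first-order transition. The minimum of $\Gamma_0$ is at most a constant times the larger of $F\ln(1/F)$ and $\theta^{2/3}$, where $\theta$ is the rms pretilt. Thermal noise falls short of the observed minimum by two orders of magnitude. Within the model a pretilt of about $0.1^\circ$ or more is necessary.
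\end{abstract}

\maketitle

In a nematic liquid crystal the long axes of the molecules share a local direction, the director $\hat n$. \cite{GP93} In a layer of thickness $d$ between suitably treated plates $\hat n$ can be held normal to the plates. This homeotropic alignment singles out no direction in the plane. A real surface does not align perfectly, and the small angle by which $\hat n$ departs from the normal there is known as the pretilt. It may vary from place to place, and it is rarely known in detail.

When the dielectric anisotropy is negative, an ac voltage of rms value $V_0$ across the layer favors a tilted director. In an ideal cell the tilt sets in at a threshold $V_F$. This is the Fr\'eedericksz transition (FT), and we measure the distance from it by $\epsilon=V_0^2/V_F^2-1$. Mean-field theory gives a continuous transition at wave number $k=0$, \cite{HDPK92} and recent quench experiments are described well by a second-order Landau model. \cite{BLSZ26}

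Here we address the measurements of Zhou and Ahlers (ZA), \cite{ZA04} who obtained the refractive-index structure factor $S_n({\bf k})$ of the nematic MBBA from shadowgraphs. Its height $B$ and its integral $P$ grew monotonically through the transition. The relaxation rate $\Gamma_0$ at $k=0$ and the inverse square of the correlation length $\xi$ had non-zero minima at $V_m=3.22$ Volt. Extrapolated from below, both reached zero only at $V_0^2\simeq 13$ Volt$^2$, about 25\% above $V_m^2$. In units of the director relaxation time $\tau_0$ we take this to mean a minimum $\tau_0\Gamma_0={\cal O}(0.1)$. ZA concluded that either they had not observed the critical mode, or the transition was of first order and subject to strong noise.

We show that the second alternative conflicts with the data, and that the first is not needed. There are three results, all obtained without linearization or an expansion in the noise. First, two sum rules tie $S_n$ and the relaxation rate to the mean-square tilt. They imply that a first-order transition would show up as a jump at every wave number, and that $B$ must be {\it rising} where $\Gamma_0$ has its minimum. Second, for any pattern of pretilt the relaxation rate obeys an upper bound at each $\epsilon$ and $\bf k$. Third, the minimum of $\Gamma_0$ is bounded by the larger of a noise scale and a pretilt scale. Without pretilt, thermal noise allows a minimum of $\tau_0\Gamma_0$ no larger than about $10^{-3}$. Thus the observed minimum {\it requires} an imperfect cell, unless the noise is far from thermal.

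The closest earlier work is that of Caussarieu, Petrosyan, and Ciliberto \cite{CPC13a,CPC13b} on a cell with planar alignment. They used the fact that the optical phase is quadratic in the tilt to explain the growth of its variance through the FT, and noted that this bears on the data of ZA. They also traced the departure from ideal critical slowing down to imperfect boundary conditions. We adopt both ideas. Their theory describes a tilt that is uniform in the plane, with fluctuations linearized about an assumed mean state. It shows that an imperfection can have these effects. It cannot show that one is necessary, or test for a fluctuation-induced transition, which involves the interaction of many modes. For a single mode without pretilt our model reduces to that of a laser, for which the first sum rule below is known. \cite{Ri89} Our tools, the classical Bogoliubov inequality \cite{Me67} and the Gibbs-Bogoliubov inequality, \cite{Fe72} are standard. To our knowledge the bounds on the extended system are new.

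We measure lengths in units of $d$ and write the in-plane part of the director, apart from the pretilt, as ${\bf A}({\bf x})\sin\pi z$. To leading order in the tilt and its gradients $\bf A$ obeys a Ginzburg-Landau equation. \cite{SM85,FRCG94} We put it on a periodic square lattice of $N$ sites with spacing $b$ of order one, the scale at which the single-mode description ends:
\begin{eqnarray}
H&=&\sum_{\bf x}\Big[-\frac{\epsilon}{2}A_{\bf x}^2+\frac{g}{4}A_{\bf x}^4-{\bf h}_{\bf x}\cdot{\bf A}_{\bf x}\Big]\nonumber\\
&&+\frac12\sum_{{\bf x},{\bf x}'}{\bf A}_{\bf x}\cdot D_{{\bf x}-{\bf x}'}{\bf A}_{{\bf x}'}\ ,\label{eq:H}\\
\tau_0\dot{\bf A}_{\bf x}&=&-\partial H/\partial{\bf A}_{\bf x}+\boldsymbol{\zeta}_{\bf x}\ .\label{eq:L}
\end{eqnarray}
Here $A=|{\bf A}|$ and $g>0$. The components of $\boldsymbol\zeta_{\bf x}$ are independent Gaussian white noises with correlation $2\eta\tau_0\delta(t-t')$, so that averages $\langle\cdots\rangle$ are taken with the weight $e^{-H/\eta}$. The field ${\bf h}_{\bf x}$ is $4/\pi$ times the pretilt vector averaged over the two plates. It is static but otherwise arbitrary, and we denote its rms value by $h=4\theta/\pi$.

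The matrices $D_{\bf r}=D_{-\bf r}$ are real and symmetric. We assume only that their Fourier transform $D({\bf k})$ is non-negative and vanishes at $k=0$, as is the case for an instability at $k=0$. The Frank energy gives the eigenvalues $\xi_1^2k^2$ and $\xi_2^2k^2$ at small $k$, with $\xi_i^2=k_{ii}/\pi^2k_{33}$. Here $k_{11}$, $k_{22}$, and $k_{33}$ are the splay, twist, and bend constants. The free energy is $\pi^2k_{33}db^2H/2$, and thus $\eta=2F/\pi^2b^2$, where $F=k_BT/k_{33}d$ for thermal noise. For numerical estimates we use $b=1$ and the values $\eta=3.6\times10^{-6}$ and $g=0.22$ appropriate to the sample of ZA. \cite{FN1}

Next we identify the shadowgraph signal. At normal incidence, light of wave number $K$ that is polarized along the tilt acquires the extra phase
\begin{equation}
\phi=\frac{Kd\,n_o}{4}\Big(1-\frac{n_o^2}{n_e^2}\Big)A^2\ ,\label{eq:phi}
\end{equation}
where $n_o$ and $n_e$ are the ordinary and extraordinary indices. The other polarization is unaffected. In the weak-diffraction limit the Jones matrix of the layer is $J=J_0(1+iG)$, with $J_0$ uniform and unitary and $G$ small and Hermitian. Since $\det J\propto e^{i\phi}$, one has ${\rm tr}\,G=\delta\phi$. Propagation to the image plane multiplies each Fourier component by $e^{-i\beta k^2}$, where $\beta$ is proportional to the optical distance. \cite{TC02} The intensity of unpolarized light, $\frac12{\rm tr}J^\dagger J$, then changes by $\sin(\beta k^2)\,\delta\phi_{\bf k}$. This is the transfer function found by ZA, and the azimuth of $\bf A$ has dropped out. \cite{FN2} ZA also removed the time average from their images. Thus, up to a constant factor, their $S_n({\bf k})$ is $s({\bf k})=s({\bf k},0)$, where
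\begin{eqnarray*}
s({\bf k},t)&=&\langle\rho_{\bf k}^*(0)\rho_{\bf k}(t)\rangle\ ,\\
\rho_{\bf k}&=&N^{-1/2}\sum_{\bf x}e^{-i{\bf k}\cdot{\bf x}}\big(A_{\bf x}^2-\langle A_{\bf x}^2\rangle\big)\ .
\end{eqnarray*}
We define $\Gamma({\bf k})=-\partial_t\ln s({\bf k},t)$ at $t=0^+$. For the exponential decay assumed by ZA this is the usual rate. \cite{FN3} We write $\Gamma_0=\Gamma(0)$, $B\propto s(0)$, and $m=N^{-1}\sum_{\bf x}\langle A_{\bf x}^2\rangle$ for the mean-square tilt.

The sum rules are
\begin{eqnarray}
\tau_0\Gamma({\bf k})\,s({\bf k})&=&4\eta m\ ,\label{eq:sum1}\\
s(0)&=&2\eta\,dm/d\epsilon\ .\label{eq:sum2}
\end{eqnarray}
To obtain the first, note that the generator of Eq.~\ref{eq:L} is $(\eta\nabla^2-\nabla H\cdot\nabla)/\tau_0$, with $\nabla$ the gradient with respect to all ${\bf A}_{\bf x}$. An integration by parts gives $-\partial_ts({\bf k},0^+)=(\eta/\tau_0)\langle|\nabla\rho_{\bf k}|^2\rangle=4\eta m/\tau_0$. The second follows when $e^{-H/\eta}$ is differentiated with respect to $\epsilon$. Both remain true if any $\epsilon$-independent terms that keep the weight normalizable are added to $H$. In particular they hold for models with a first-order transition, whether it is caused by fluctuations or by a negative quartic term.

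A first-order transition is a jump of $m$ in the limit of large $N$, because $-m/2$ is the derivative of the free energy per site with respect to $\epsilon$. By Eq.~\ref{eq:sum1} the product $S_n({\bf k})\Gamma({\bf k})$ then jumps by the same factor as $m$, at every $\bf k$ and for any noise intensity. ZA found $B$, $\xi$, and $\Gamma_0$ to be continuous. Within their resolution, therefore, $m$ has no jump.

Combining Eqs.~\ref{eq:sum1} and \ref{eq:sum2} we find
\begin{eqnarray}
\frac{d\ln B}{d\epsilon}&=&\frac{2-\tau_0\,d\Gamma_0/d\epsilon}{\tau_0\Gamma_0}\ ,\label{eq:BG}\\
\int_{\epsilon'}^{\epsilon''}\frac{d\epsilon}{\tau_0\Gamma_0}&=&\frac12\ln\frac{m(\epsilon'')}{m(\epsilon')}\ .\label{eq:int}
\end{eqnarray}
Equation~\ref{eq:BG} contains only measured quantities and $\tau_0$. It shows that $B$ increases wherever $\Gamma_0$ decreases, and continues to do so until the slope of $\tau_0\Gamma_0$ reaches two. The minimum of $\Gamma_0$ and the maximum of $B$ cannot coincide.

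We turn to the size of the minimum, and derive two inequalities. The first is that for all $\epsilon$ and $\bf k$
\begin{equation}
\tau_0\Gamma({\bf k})\le 2\epsilon+\frac{3h}{\sqrt m}+\frac{8\eta}{m}+\ell^2k^2\ ,\label{eq:rate}
\end{equation}
where $\ell^2=\frac12\sum_{\bf r}r^2\|D_{\bf r}\|$ is of order $\xi_1^2$. To prove it we use a modulated dilation of the tilt,
\[
X=\sum_{\bf x}e^{i{\bf k}\cdot{\bf x}}{\bf A}_{\bf x}\cdot\frac{\partial}{\partial{\bf A}_{\bf x}}\ ,\quad
R=\frac{XH}{\eta}-2\sum_{\bf x}e^{i{\bf k}\cdot{\bf x}}\ .
\]
Integration by parts gives $\langle XO\rangle=\langle OR\rangle$ for any polynomial $O$. The choices $O=\rho_{\bf k}$ and $O=R^*$ yield $\langle\rho_{\bf k}R\rangle=2m\sqrt N$ and $\langle|R|^2\rangle=\langle XX^*H\rangle/\eta$. By the Schwarz inequality $4Nm^2\le s({\bf k})\langle|R|^2\rangle$, and with Eq.~\ref{eq:sum1}
\begin{equation}
\tau_0\Gamma({\bf k})\le\langle XX^*H\rangle/Nm\ .\label{eq:CS}
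\end{equation}
Let $q$ and $w$ be the averages over sites of $\langle A_{\bf x}^4\rangle$ and $\langle{\bf h}_{\bf x}\cdot{\bf A}_{\bf x}\rangle$, and let $NE/2\ge0$ be the mean of the last term of Eq.~\ref{eq:H}. The operator $XX^*$ multiplies a single-site term of degree $p$ by $p^2$. It multiplies a term that couples sites a distance $\bf r$ apart by $4-2(1-\cos{\bf k}\cdot{\bf r})$. Using $1-\cos{\bf k}\cdot{\bf r}\le k^2r^2/2$ and $2A_{\bf x}A_{{\bf x}'}\le A_{\bf x}^2+A_{{\bf x}'}^2$, we have
\[
\langle XX^*H\rangle/N\le-2\epsilon m+4gq-w+2E+\ell^2k^2m\ .
\]
The choice $O=1$ at $k=0$ gives $gq=2\eta+\epsilon m+w-E$. The right side therefore equals $2\epsilon m+3w+8\eta-2E+\ell^2k^2m$. Since $E\ge0$ and $w\le h\sqrt m$, Eq.~\ref{eq:rate} follows from Eq.~\ref{eq:CS}.

The second inequality controls $m$. Let $v$ be the unique positive solution of
\begin{equation}
v=\frac{\eta}{N}\sum_{\bf k}{\rm tr}\,[D({\bf k})+gv]^{-1}\ .\label{eq:v}
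\end{equation}
Then for all $\epsilon\ge gv$
\begin{equation}
\Big|m-\frac{\epsilon}{g}\Big|\le v+2\sqrt{\frac{\epsilon v+h\sqrt m}{g}}\ .\label{eq:tilt}
\end{equation}
For the proof we add the constant $N\epsilon^2/4g$ to $H$, so that its even single-site terms become $(g/4)(A_{\bf x}^2-\epsilon/g)^2$. Let $\Delta^2$ be the average over sites of $\langle(A_{\bf x}^2-\epsilon/g)^2\rangle$. Clearly $|m-\epsilon/g|\le\Delta$. We compare $H$ with the quadratic form $H_0=\frac12\sum{\bf A}\cdot(D+gv){\bf A}$, and with the form $H_1$ obtained from $H_0$ by the uniform shift ${\bf A}\to{\bf A}-{\bf a}$. These two have the same free energy. The Gibbs-Bogoliubov inequality, applied once in each direction, gives
\begin{equation}
\langle H-H_0\rangle\le\langle H-H_1\rangle_1\ ,\label{eq:GB}
\end{equation}
where $\langle\cdots\rangle_1$ refers to the weight $e^{-H_1/\eta}$. The gradient terms cancel on both sides because $D(0)=0$. Per site, the left side is $g\Delta^2/4-w-gvm/2$.

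On the right side ${\bf A}_{\bf x}$ is Gaussian with mean $\bf a$ and a covariance matrix $C$ whose trace is $v$, by Eq.~\ref{eq:v}. We choose $a^2=\epsilon/g-v$. We take $\bf a$ along the eigenvector of $C$ with the smaller eigenvalue, with its sign such that ${\bf a}\cdot\sum_{\bf x}{\bf h}_{\bf x}\ge0$. Then $A_{\bf x}^2$ has the mean $\epsilon/g$ and the variance
\[
4{\bf a}\cdot C{\bf a}+2\,{\rm tr}\,C^2\le2a^2v+2v^2=2\epsilon v/g\ .
\]
The right side of Eq.~\ref{eq:GB} is thus at most $\epsilon v/2-gv^2/2$ per site. Inserting $m\le\epsilon/g+\Delta$ on the left gives $g(\Delta-v)^2/4\le\epsilon v+w$, which proves Eq.~\ref{eq:tilt}.

For a large sample Eq.~\ref{eq:v} gives, to logarithmic accuracy,
\[
v\simeq\frac{F}{2\pi^3}\big(\xi_1^{-2}+\xi_2^{-2}\big)\ln\frac{1}{b^2gv}\ .
\]
For ZA this is $v\simeq1\times10^{-4}$, or $gv\simeq2\times10^{-5}$. When $h=0$, Eq.~\ref{eq:tilt} and the monotonicity of $m$ (Eq.~\ref{eq:sum2}) give $m\le4v$ for all $\epsilon\le gv$. Thus no appreciably tilted phase exists below the mean-field threshold. For $\epsilon\gg gv$, $m$ follows its mean-field value to a relative accuracy $2\sqrt{gv/\epsilon}$. A jump of $m$ that is a finite fraction of $m$ can therefore occur at positive $\epsilon$ only within a range of order $F\ln(1/F)$. This is the Ginzburg scale in two dimensions, obtained here as a bound. The larger width $F^{2/3}$ used by ZA belongs to instabilities for which $D({\bf k})$ vanishes on a circle. \cite{Br75,SH77}

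The bound on the minimum rate is now
\begin{equation}
\min_\epsilon\,\tau_0\Gamma_0<54\,\epsilon_*\ ,\quad \epsilon_*=\max\big\{gv,\,(gh^2)^{1/3}\big\}\ .\label{eq:floor}
\end{equation}
To see this, put $M=gm/\epsilon_*$ and $e=\epsilon/\epsilon_*$. For $e\ge1$, Eq.~\ref{eq:tilt} gives $|M-e|\le1+2(e+\sqrt M)^{1/2}$. At $e=1$ this requires $M<6$. At $e=36$ either $M\ge36$ or $M\ge35-2\sqrt{42}$, so that $M>22$. By Eq.~\ref{eq:int}, somewhere between these two points $\tau_0\Gamma_0\le70\epsilon_*/\ln(22/6)<54\epsilon_*$. For the sample of ZA without pretilt this is about $10^{-3}$, and it depends on the lattice spacing only logarithmically.

One might object that a narrow dip of $\Gamma_0$ could have been missed, or that $k=0$ is reached only by extrapolation. Neither objection applies to the following form of the result:
\begin{eqnarray}
&&\tau_0\Gamma({\bf k})\le4\epsilon+\ell^2k^2\quad\mbox{for all $\bf k$ and all}\nonumber\\
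&&\epsilon\ge\max\big\{(16gh^2)^{1/3},\ 8(g\eta)^{1/2},\ 100gv\big\}\ .\label{eq:point}
\end{eqnarray}
Suppose that $m\le\epsilon/4g$ for such an $\epsilon$. The left side of Eq.~\ref{eq:tilt} would be at least $0.75\,\epsilon/g$. The right side would be at most $[0.01+2(0.01+1/8)^{1/2}]\,\epsilon/g<0.745\,\epsilon/g$. Hence $m>\epsilon/4g$. The second and third terms on the right of Eq.~\ref{eq:rate} are then smaller than $3\epsilon/2$ and $\epsilon/2$, and Eq.~\ref{eq:point} follows.

For thermal noise the last two entries in Eq.~\ref{eq:point} are about 0.007 and 0.002. A cell without pretilt must therefore slow down over a range that ZA could resolve. At $\epsilon=0.01$, for instance, Eqs.~\ref{eq:tilt} and \ref{eq:rate} give $\tau_0\Gamma_0\le0.021$. Conversely, if $\tau_0\Gamma_0$ stays above 0.1, the condition in Eq.~\ref{eq:point} must fail at $\epsilon=0.025$. Unless the noise exceeds the thermal level by a factor of ten or more, this means $16gh^2>0.025^3$, or
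\begin{equation}
\theta>0.09^\circ\ .\label{eq:theta}
\end{equation}
This holds whatever the spatial pattern of the pretilt.

A uniform pretilt shows that the dependence on $h$ in these bounds is sharp. It is also the extension to finite $k$ of the calculation in Ref.~\cite{CPC13a}. Now $H$ has a unique minimum at a uniform tilt $a$ along $\bf h$, with $\mu=h/a=ga^2-\epsilon>0$. To leading order in $\eta$ we can expand about it. The Hessian is $D({\bf k})+{\rm diag}(\mu+2ga^2,\mu)$, with the first axis along $\bf h$, and $\rho_{\bf k}$ is $2a$ times the fluctuation along that axis. Thus
\begin{eqnarray}
s({\bf k})&=&\frac{4\eta a^2}{2ga^2+Q}\ ,\quad\tau_0\Gamma({\bf k})=2ga^2+Q\ ,\label{eq:lin}\\
Q&=&\mu+D_{11}({\bf k})-\frac{D_{12}({\bf k})^2}{\mu+D_{22}({\bf k})}\ .\nonumber
\end{eqnarray}
As $\epsilon$ increases, $a$ increases while $\mu$ and $Q$ decrease. Hence $s({\bf k})$ grows monotonically at every $\bf k$, and so do $B$ and $P$. Along the principal axes $s$ is a Lorentzian at small $k$, with $\xi^{-2}=\tau_0\Gamma_0/\xi_i^2$. This accounts for the similar behavior of $\xi^{-2}$ and $\Gamma_0$ noted by ZA. At $k=0$ one has $\tau_0\Gamma_0=2\epsilon+3h/a$, so that Eq.~\ref{eq:rate} becomes an equality as $\eta\to0$. With $\gamma=3(gh^2/2)^{1/3}$ and $y^2=6ga^2/\gamma$,
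\begin{eqnarray}
\epsilon&=&\frac{\gamma}{6}\Big(y^2-\frac4y\Big)\ ,\quad\tau_0\Gamma_0=\frac{\gamma}{3}\Big(y^2+\frac2y\Big)\ ,\nonumber\\
s(0)&=&\frac{2\eta}{g}\,\frac{y^3}{y^3+2}\ .\label{eq:univ}
\end{eqnarray}
The minimum of $\tau_0\Gamma_0$ is $\gamma\propto h^{2/3}$, and so the exponent in Eq.~\ref{eq:floor} cannot be improved. It occurs at $\epsilon=-\gamma/2$, where $B$ has reached one third of its limiting value.

We have not fitted the plotted data of ZA, but the numbers in their text allow a rough estimate. We require that the straight line through the values of $\Gamma_0$ from Eq.~\ref{eq:univ} at 3.0 Volt and at $V_m$ vanish at $V_0^2=13$ Volt$^2$. This gives $y=0.46$ at 3.0 Volt, $\gamma\simeq0.13$, $\theta\simeq1.3^\circ$, and $V_F\simeq3.33$ Volt. Starting the line at 2.5 Volt instead gives $\gamma\simeq0.18$ and $\theta\simeq2^\circ$. The estimate can be tested between crossed polarizers, because by Eq.~\ref{eq:phi} the retardation at $V_m$ should already be 2 to 3 rad.

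Three features of the data are not reproduced by this example. First, the minimum in Eq.~\ref{eq:univ} is rounded, with $\Gamma_0$ rising by 2\% when $\epsilon$ changes by 0.02, whereas ZA described a cusp. By Eq.~\ref{eq:BG}, however, a true cusp in $\Gamma_0$ would force a kink in $B$, which they did not see. Second, Eq.~\ref{eq:lin} is not isotropic. The elastic constants alone give a ratio of about 1.3 between the principal directions at $k=1.5$, whereas ZA reported rotational symmetry. Third, $B$ saturates instead of decreasing beyond 3.6 Volt. The estimated tilt there is near one radian, outside the range of Eq.~\ref{eq:H}. Equations~\ref{eq:sum1} to \ref{eq:theta} do not depend on the example. They do depend on the amplitude equation, and they do not exclude static defects of a kind that it omits, such as local variations of the threshold. Nor do they exclude a first-order transition too weak to be resolved.

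We derived sum rules and bounds for the quantity that a shadowgraph measures near the FT of a homeotropic layer. The sum rules turn the continuity observed by ZA into evidence against a first-order transition at any noise intensity, and they link the growth of $B$ to the behavior of $\Gamma_0$. The bounds show that interacting thermal fluctuations cannot hold the relaxation rate at the observed level. Within the amplitude equation that level requires an rms pretilt of about a tenth of a degree or more, and a uniform pretilt of one to two degrees is enough to produce it.

\end{document}
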